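\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bF{{\mathbb F}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\rH{{\mathrm H}}
\def\Pic{\mathrm{Pic}}
\def\Gal{\mathrm{Gal}}
\def\Aut{\mathrm{Aut}}
\def\GL{\mathsf{GL}}
\def\SL{\mathsf{SL}}
\def\PGL{\mathsf{PGL}}
\def\Cr{\mathrm{Cr}}
\def\dto{\dashrightarrow}

\title{Large abelian groups and linearizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

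\begin{abstract}
For all but finitely many finite abelian groups, we solve the linearization problem in dimension three and reduce the conjugacy problem in the space Cremona group to dimension two.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $X$ be a rationally connected threefold over $\bC$ with a faithful action of a finite group $G$. The action is {\em linearizable} if $X$ is $G$-birational to $\bP(V)$ for a linear representation $V$, and {\em projectively linearizable} if a projective representation is allowed. When $X$ is rational, classifying actions up to $G$-birational maps amounts to classifying embeddings of $G$ into the Cremona group $\Cr_3(\bC)$ up to conjugation.

In dimension two, cyclic actions are classified \cite{Bl} and the linearization problem is solved \cite{PSY}. In dimension three there are many obstructions to linearizability: the cohomology of the Picard group \cite{BP}, Burnside invariants \cite{KT1}, intermediate Jacobians and their torsors \cite{CTT,KTT}, and atoms \cite{CKK}. Ciurca, Tanimoto and Tschinkel \cite{CTT} turned their obstruction into a criterion for cyclic actions on quadric surface bundles and on certain conic bundles with quartic discriminant, and for all actions on two families of Fano threefolds. The abelian groups that act on rationally connected threefolds are now known \cite{Lo}. However, we know of no criterion that applies to all actions of a given nontrivial cyclic group.

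We give such a criterion for all but finitely many abelian groups. It applies to an arbitrary, possibly singular, output of the equivariant minimal model program.

\subsection*{Main results and constructions}
We use three notions.
\begin{itemize}
\item A {\em pencil} is a $G$-equivariant dominant map $X\dto\bP^1$ whose general fiber is a rational surface. It has {\em positive degree} if its generic fiber has a smooth projective $G$-model with $K^2\ge1$.
\item A {\em ruling} is a $G$-equivariant dominant map from $X$ to a surface whose general fiber is a rational curve.
\item $X$ is a {\em cone} over a $G$-surface $S$ if it is $G$-birational to the total space of a $G$-line bundle on $S$, and $G$ does not act faithfully on $S$.
\end{itemize}
Pencils and rulings are identified with the corresponding subfields of $\bC(X)$. The first result holds for every finite group.

\begin{theorem}
\label{thm:trichotomy}
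There is a positive integer $e$, independent of $X$ and $G$, with the following property. If $z\in G$ is central and $z^e\ne1$, then one of the following holds.
\begin{itemize}
\item[(T)] The element $z^e$ lies in a torus of birational automorphisms of $X$ commuting with $G$. In particular, $X$ is a cone.
\item[(P)] There is exactly one pencil of positive degree on $X$. It factors through the base of every $G$-Mori fiber space birational to $X$.
\item[(C)] All $G$-Mori fiber spaces birational to $X$ are conic bundles, and they all define the same ruling.
\end{itemize}
\end{theorem}

Now let $G$ be abelian, of exponent not dividing $e^3$. Abelian groups acting on rationally connected threefolds have bounded rank \cite{PS}, so this excludes only finitely many groups. Let $f$ be a pencil of positive degree, $N$ the kernel of the action on its base, and $\Sigma$ a $G$-minimal model of its generic fiber. If the exponent of $N$ divides $e$, then $G$ acts on $\bP^1$ through a cyclic group, and we choose a coordinate $t$ with fixed points $0,\infty$. We call $f$ {\em elementary} if one of the following holds:
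\begin{itemize}
\item[(E1)] the exponent of $N$ does not divide $e$;
\item[(E2)] over some extension $\bC(t^{1/m})$, the $N$-surface $\Sigma$ is isomorphic to the base change of a complex $N$-surface;
\item[(E3)] $K_\Sigma^2\ge5$ and $f$ has a $G$-invariant section.
\end{itemize}

\begin{theorem}
\label{thm:criterion}
Let $G$ be abelian, of exponent not dividing $e^3$. Let $\pi:X\to B$ be a rationally connected $G$-Mori fiber space of dimension three, and $\widetilde X$ an equivariant resolution. The action is linearizable if and only if
\begin{equation}
\label{eqn:star}
\widetilde X^G\ne\emptyset,\qquad \rH^1(H,\Pic(\widetilde X))=0\ \text{ for all }H\subseteq G,
\end{equation}
and one of the following holds:
\begin{itemize}
\item[(0)] $B$ is a point;
\item[(1)] $B$ is a curve and $\pi$ is elementary;
\item[(2)] $B$ is a surface, and either the kernel of the action on $B$ has exponent not dividing $e$, or there is an elementary pencil $X\to B\dto\bP^1$ with at most three degenerate conics in its generic fiber.
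\end{itemize}
\end{theorem}

Degenerate conics are counted on a relatively $G$-minimal model. In Case (2) it suffices to test any one pencil with at most three of them. The existence of such a pencil is governed by the divisor $2K+\Delta$, as in the rationality criterion for conic bundles conjectured by Shokurov and proved in \cite{CKPZ}; see Proposition~\ref{prop:shokurov}.

\begin{corollary}
\label{cor:fano}
Let $G$ be abelian, of exponent not dividing $e$, acting faithfully on a Fano threefold with canonical singularities. Then linearizability, stable linearizability and \eqref{eqn:star} are equivalent.
\end{corollary}

In Cases (P) and (C), every $G$-birational map respects the fibration. The birational type is thus determined by a surface over $\bC(t)$, respectively by a complex surface and a conic over its function field. It remains to classify cones. Call a $G$-surface {\em compressible} if it is $G$-birational to the total space of a $G$-line bundle on a curve.

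\begin{theorem}
\label{thm:conjugacy}
Let $G$ be abelian. A rationally connected cone belongs to exactly one of the following classes, and the listed data form a complete birational invariant.
\begin{itemize}
\item[(a)] Linear actions on $\bA^3$ with weights $a_1,a_2,a_3$. The invariant is $\pm a_1\wedge a_2\wedge a_3\in\wedge^3G^\vee$.
\item[(b)] Products $\bP^1\times\bA^2$, where $G$ acts on $\bP^1$ through $G/A\simeq(\bZ/2)^2$, and on $\bA^2$ with weights $a_1,a_2$. The invariants are $A$ and $\pm a_1\wedge a_2\in\wedge^2A^\vee$.
\item[(c)] Cones over incompressible surfaces $S$. The invariants are the $G$-birational class of $S$ and, up to inversion, the character by which the kernel of the action on $S$ acts on the fibers.
\end{itemize}
\end{theorem}

Part (a) is due to Reichstein and Youssin \cite{RY}, and part (c) rests on the incompressible divisors of Kresch and Tschinkel \cite{KT2}. The passage from boundedness of Fano varieties to torus actions appears in the work of Moraga \cite{Mo}, and the boundedness of Sarkisov links over a point is used in \cite{BCDP1}. The main new step concerns fibrations, which are not bounded: a conic bundle with two pencils of positive degree inherits a torus action from its base (Proposition~\ref{prop:key}). The coefficient $1/4$ in its proof comes from Sarkisov's divisor $4K+\Delta$ \cite{Sa}.

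We do not compute $e$, which depends on the boundedness of Fano threefolds. In particular, we obtain no criterion for involutions. For nonabelian groups with large center, Theorem~\ref{thm:trichotomy} and Proposition~\ref{prop:conelin} reduce linearizability to questions about surfaces, but we make the answer explicit only for abelian groups.

\section{Generalities}
\label{sect:gen}

\subsection*{Conventions}
Except on $X$, actions need not be faithful. We write $\sim_G$ for $G$-birationality. Let $F\supseteq\bC$ be a field on which $G$ acts by $\bC$-automorphisms. A {\em $G$-variety over $F$} is an $F$-variety with a compatible action of $G$, such as the generic fiber of an equivariant map. A {\em $G$-point} is a $G$-invariant $F$-point. A {\em $G$-line} is a one-dimensional semilinear representation. By Hilbert's Theorem 90, a $G$-line is determined by the character by which the kernel of the action on $F$ acts on it.

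\begin{lemma}
\label{lemm:lines}
A smooth $G$-conic with a $G$-point is $G$-birational to a $G$-line. The total space of a $G$-line bundle on an open subset of a $G$-line is $G$-birational to a sum of two $G$-lines over $F$.
\end{lemma}

\begin{proof}
The complement of the point is an affine line, and the barycenter of an orbit gives an invariant origin. In the second case the function field is $F(s,u)$, where $G$ preserves $Fs$ and $F(s)u$. The module $\sum_gF[s]\,g(u)$ is free of rank one. If $u'$ generates it, then $G$ preserves $Fu'$.
\end{proof}

A {\em torus} of a $G$-variety $Y$ is a complex torus acting rationally on $Y$ and commuting with $G$. A central element $y\in G$ is {\em toral} if it acts as an element of such a torus. If $y$ acts nontrivially, the torus may be taken to be one-dimensional and faithful. The function field of $Y$ is then $E(s)$, where $E$ is the field of invariants and $Es$ is the space of functions of weight one. Both are preserved by $G$. Hence $X$ is a cone as soon as a nontrivial central element is toral.

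\subsection*{Conics}
Let $Q$ be a smooth $G$-conic over a field. A discrete valuation $v$ of this field, trivial on $\bC$, is {\em good} if $Q$ extends to a smooth conic over $\cO_v$ with an action of the stabilizer of $v$. Otherwise $v$ is {\em bad}. This depends only on the completion at $v$. The degenerate fibers of a relatively $G$-minimal conic bundle over a curve lie exactly over the bad points.

Let $X\dto S$ be a ruling. Every model of $S$ contains finitely many bad curves. A {\em pencil of the ruling} is a pencil $f$ that factors through $S$. We write $d(f)$ for the total degree of the bad points on the generic fiber of $S\dto\bP^1$. The generic fiber of $f$ has a model with $K^2=8-d(f)$, so $f$ has positive degree when $d(f)\le7$.

\subsection*{Surfaces}
We recall results of Iskovskikh \cite{Is}; for semilinear actions see \cite[Section 2]{ESS}. A geometrically rational {\em $G$-Mori surface} is a del Pezzo surface of invariant Picard rank one, or a relatively $G$-minimal conic bundle. We say that it has type $D_d$, respectively $C_d$, where $d=K^2$. Every $G$-minimal surface is a $G$-Mori surface. Those with $K^2\ge5$ have type $D_9$, $D_8$, $D_6$, $D_5$ or $C_8$. Birational maps between $G$-Mori surfaces factor into links.
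\begin{itemize}
\item If $K^2\le4$, a link is a Geiser or Bertini involution, an elementary transformation at points of smooth fibers, an exchange of two conic bundles on a del Pezzo surface of degree $1$, $2$ or $4$, or the blowup $C_3\to D_4$ of a $G$-point or its inverse.
\item A link from $D_6$ leads to $D_6$, or blows up a $G$-point and leads to $D_8$.
\item A link from $D_8$ blows up an orbit of degree $1,\dots,7$, and leads to $D_9$, $C_6$, $D_6$, $D_8$, $D_5$, $D_8$, $D_8$, respectively. The last two are Geiser and Bertini involutions.
\item A link from $C_6$ is an elementary transformation or the contraction to $D_8$.
\end{itemize}

Let $N$ be an abelian group acting trivially on a field $k\supseteq\bC$. Its representations over $k$ are diagonalizable, so the blowup of a fixed $k$-point again has a fixed $k$-point on the exceptional curve. Thus the existence of such a point is a birational invariant of smooth projective $N$-surfaces over $k$.

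\begin{lemma}
\label{lemm:pointed}
In this situation, a geometrically rational $N$-surface with $K^2\ge5$ and a fixed $k$-point is $N$-birational to $\bA^2_k$ with a diagonal action.
\end{lemma}

\begin{proof}
We may assume that the surface is minimal. For $D_9$ the claim is clear, and for $D_8$ we project from the point. A surface of type $C_8$ is a product of two conics, or has an invariant section; in both cases Lemma~\ref{lemm:lines} applies.

On $D_6$ and $D_5$ the point lies on no line, since the sum of the lines through it would be invariant and not ample. Blow up the point and contract the three, respectively five, conics through it. This gives a surface of degree $8$, respectively $9$.
\end{proof}

\subsection*{Threefolds}
$G$-Mori fiber spaces are assumed to be terminal and $G\bQ$-factorial. Every $G$-birational map between them is a composition of Sarkisov links \cite{Co,HM}; see \cite{Pr2} for the equivariant setting. We need only the following property of a link between $Y_1\to B_1$ and $Y_2\to B_2$, cf.\ \cite[Remark 3.5]{BCDP1}. There are
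\begin{itemize}
\item a normal variety $R$, the {\em base} of the link, with equivariant morphisms $B_i\to R$ having connected fibers, and
\item a terminal $G$-threefold $W\to R$, with $-K_W$ nef and big over $R$, and with equivariant birational contractions $W\dto Y_i$ over $R$.
\end{itemize}
If $R$ is a curve, the generic fiber of $W$ is a weak del Pezzo surface. The generic fibers of both $Y_i\to R$ then have $K^2\ge1$.

\section{Cones}
\label{sect:cones}

In this section $G$ is any finite group. Let $S$ be a rational $G$-surface, $A_S$ the kernel of the action, and $L$ a $G$-line bundle on which $A_S$ acts by a faithful character $\chi$. The birational class of the total space depends only on $S$ and $\chi$. We denote it by $X(S,\chi)$. It is a cone when $A_S\ne1$.

\subsection*{Recovering the base}

\begin{proposition}
\label{prop:torelli}
Suppose that $A_S\ne1$ and $S$ is incompressible. Then $X(S,\chi)\sim_GX(S',\chi')$ if and only if $S\sim_GS'$ and $\chi'=\chi^{\pm1}$.
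\end{proposition}

\begin{proof}
Sufficiency is clear. For necessity, take $S'$ smooth and projective, and blow up the $G$-fixed points with irreducible tangent representation. No such points remain. Let $Y=\bP(\cO\oplus L')\to S'$.

Let $Z\subset Y$ be an invariant point or an invariant irreducible curve. Its normal space at the generic point contains an invariant line. Indeed, if $Z$ is a fiber, this holds by the choice of $S'$; otherwise we take the vertical direction. The same property holds for invariant centers in the exceptional divisor of any further blowup. In that case the normal space has a quotient of rank one, the normal bundle of the divisor, and this quotient splits off by averaging. Consequently, each exceptional divisor obtained by successively blowing up invariant irreducible centers is compressible.

The zero section of $X(S,\chi)$ defines a $G$-invariant divisorial valuation with residue field $\bC(S)$ and inertia group $A_S$. By Zariski's lemma it is reached by successively blowing up its centers. Since $S$ is incompressible, it is already a divisor on $Y$, and it is not the preimage of a curve. Thus it dominates $S'$, and $A_S$ acts trivially on $S'$. Being fixed by $A_S$, the divisor is the zero or the infinity section.
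\end{proof}

\subsection*{Linearization}
If $S$ is compressible, then $X(S,\chi)$ is birational to a sum of two line bundles on $\bP^1$, by Lemma~\ref{lemm:lines}. Let $A$ be the kernel of the action on $\bP^1$. It is central, and its characters $a_1,a_2$ on the two bundles generate $A^\vee$. For a given action on $\bP^1$, the birational class depends only on $(a_1,a_2)$. Monomial substitutions in the fibers show that it is unchanged when $\GL_2(\bZ)$ acts on this pair.

\begin{proposition}
\label{prop:conelin}
Let $X=X(S,\chi)$ be a cone.
\begin{enumerate}
\item Let $S$ be incompressible. Then $X$ is projectively linearizable if and only if $S\sim_G\bP(W)\times\bP(W')$ for a projective representation $W\oplus W'$ such that $A_S$ acts on $\mathrm{Hom}(W,W')$ by $\chi$. The same holds for linearizability, with linear representations.
\item Let $S$ be compressible. If $G\to\PGL_2$ lifts to $\GL_2$, then $X$ is linearizable. Otherwise $X$ is not linearizable, and it is projectively linearizable if and only if $A$ is cyclic.
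\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $X\sim_G\bP(V)$. The center of the zero section on $\bP(V)$ is invariant, irreducible and fixed by $A_S$. It spans a proper invariant subspace, so $V=W\oplus W'$. Now $\bP(W\oplus W')$ is birational to the line bundle $\cO(1,-1)$ on $\bP(W)\times\bP(W')$. Hence (1) follows from Proposition~\ref{prop:torelli}.

For (2), write $\bP^1=\bP(U)$. Let $R\subseteq A^\vee$ be the group of characters that extend to $G$. A $G$-line bundle of even degree is a power of $\omega_{\bP^1}$ twisted by a character, so $A$ acts on it by an element of $R$.

Suppose that $U$ is linear, and let $b$ be the character of $A$ on $\cO(1)$. Then $A^\vee/R$ is generated by $b$ and has order at most two. Using $\GL_2(\bZ)$, we can arrange that $a_i=b+\chi_i$, with $\chi_i\in R$. Then $X\sim_G\bP(U\oplus\chi_1\oplus\chi_2)$.

Suppose that $U$ is not linear. All $G$-line bundles then have even degree, so $a_1,a_2\in R$ and $X\sim_G\bP(U)\times\bA^2$. If $A$ is cyclic, we may assume that $a_2=0$. The diagonal is an invariant section of $\bP(U)\times\bP(U)\to\bP(U)$, so Lemma~\ref{lemm:lines} gives $X\sim_G\bP(U\oplus U\otimes a_1)$.

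Conversely, let $X\sim_G\bP(W\oplus W')$. The Amitsur subgroup is a birational invariant \cite[Section 6]{BCDP2}. Hence $W$ and $W'$ have the same cocycle class as $U$, which has order two. They are therefore irreducible of dimension two. Since $A$ acts on $U$ by scalars, its preimage in the corresponding extension of $G$ is central. By Schur's lemma it acts by scalars on $W$ and $W'$, so $A$ is cyclic.
\end{proof}

\begin{corollary}
\label{cor:abelian}
For abelian $G$, a cone is linearizable if and only if it satisfies \eqref{eqn:star}.
\end{corollary}

\begin{proof}
Condition \eqref{eqn:star} is a stable birational invariant and holds for linear actions \cite[Section 2]{Pr1}. Suppose that it holds on $\bP(\cO\oplus L)\to S$. The Picard group of this threefold is $\Pic(S)\oplus\bZ$, so \eqref{eqn:star} holds for $S$. By \cite[Theorem 1.2 and Section 8]{Pr1}, a finite group acting faithfully and minimally on a rational surface with $K^2\le4$, with $\rH^1(H,\Pic)=0$ for all subgroups $H$, is a nonabelian binary dihedral group. Hence a minimal model of $S$ has $K^2\ge5$. By Lemma~\ref{lemm:pointed}, $S\sim_G\bA^2$ with a diagonal action. Finally, $\chi$ extends to $G$, so $X\sim_G\bA^3$ with a diagonal action.
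\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conjugacy}]
By the proof of Proposition~\ref{prop:conelin}, cones over compressible surfaces belong to (a) or (b). These classes are distinguished by the existence of a fixed point. Proposition~\ref{prop:torelli} separates them from (c) and gives the invariants in (c). For (a), see \cite{RY}.

In (b), the group $A$ is the radical of the commutator pairing of the Amitsur class, so it is an invariant. The group $(\bZ/2)^2$ has a unique faithful action on $\bP^1$ up to isomorphism. Generating pairs of $A^\vee$ with the same wedge product up to sign are $\GL_2(\bZ)$-equivalent \cite{RY}. So the data determine the birational class.

It remains to show that $\pm a_1\wedge a_2$ is an invariant, and we may assume that $A$ is not cyclic. On a smooth projective model, consider the $G$-invariant irreducible curves fixed by $A$, and their normal weights $(a,b)$. On $(\bP^1)^3$ they all satisfy $a\wedge b=\pm a_1\wedge a_2$. There are no $G$-fixed points, so every such curve on an equivariant blowup dominates such a curve below. A curve that is blown up is replaced by two curves, with weights $(a,b-a)$ and $(a-b,b)$. The claim follows from equivariant weak factorization.
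\end{proof}

\section{Constructing tori}
\label{sect:tori}

A {\em bounded power} of $y$ means $y^c$, where the positive integer $c$ is independent of all the data. We take $e$ to be a common multiple of $7!$ and of the finitely many such exponents that occur below. None of these exponents depends on $e$.

\subsection*{Bounded varieties}

\begin{lemma}
\label{lemm:bounded}
For every $D$ there is a $c$ with the following property. Let $V$ be a semilinear representation of $G$ over $F$, of dimension at most $D$. Let $Y_i\subseteq\bP(V)$ be invariant closed subsets defined by equations of degree at most $D$. If $y$ is central and acts trivially on $F$, then $y^c$ lies in a split torus in $\GL(V)$ that preserves every $Y_i$ and whose complex points commute with $G$.
\end{lemma}

\begin{proof}
The eigenspaces of $y$ are $G$-stable. Let $\mathbb T$ be the split torus acting on them by scalars; it contains $y$, and $\mathbb T(\bC)$ commutes with $G$. Let $\mathbb D\subseteq\mathbb T$ be the common stabilizer of the $Y_i$. Like every closed subgroup of a split torus, it is defined over $\bC$. It is cut out by the equations $P(\tau x)=0$, where $P$ is an equation of $Y_i$ and $x\in Y_i(\bar F)$. These have degree at most $D$ in $\tau$. By B\'ezout's theorem, $\mathbb D$ has at most $D^D$ components. Take $c=(D^D)!$ and the torus $\mathbb D^\circ$.
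\end{proof}

Using pluri-anticanonical embeddings, we can apply this with a fixed $D$ to conics and to anticanonical models of weak del Pezzo surfaces. In the latter case the torus also acts on the weak del Pezzo surface, which is the minimal resolution. The lemma also applies to Fano threefolds with canonical singularities, since these form a bounded family \cite{KMMT}. Together with Corollary~\ref{cor:abelian}, this proves Corollary~\ref{cor:fano}.

\subsection*{Conic bundles with two degenerate fibers}

\begin{lemma}
\label{lemm:loop}
Let $G$ act on $F(s)$, preserving $F$ and $Fs$. Let $y$ be central, acting trivially on $F$ and nontrivially on $s$. Let $Q$ be a $G$-conic over $F(s)$ whose bad points on $\bP^1_F$ are among $0,\infty$. Then a bounded power of $y$ lies in a torus of $Q$ that acts trivially on $F$ and multiplies $s$ by a character.
\end{lemma}

\begin{proof}
Let $\Phi\to\bP^1_F$ be a relatively $G$-minimal model. It has at most two degenerate fibers, so $K_\Phi^2\ge6$.

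Suppose that $-K_\Phi$ is nef, and apply Lemma~\ref{lemm:bounded}. The resulting torus acts trivially on the Picard group, so it preserves the conic bundle. Its image in $\PGL_2$ is connected and commutes with $y$, hence is diagonal.

Suppose that $-K_\Phi$ is not nef. Over $\bar F$, the surface $\Phi$ is toric, and $-K_\Phi$ is the sum of two fibers and two sections. Thus one of these sections has self-intersection at most $-3$. The self-intersections of any two distinct sections add up to at least $-2$, so there is only one such section. It gives a $G$-point of $Q$. By Lemma~\ref{lemm:lines}, $\Phi$ is birational to a sum of two $G$-lines with coordinates $s,u$. The element $y$ lies in the torus that rescales $s$ and $u$.
\end{proof}

\begin{corollary}
\label{cor:surface}
Let $\Phi$ be a smooth projective geometrically rational $G$-surface over $F$, with $K_\Phi^2\ge1$. If $y$ is central and acts trivially on $F$, then a bounded power of $y$ lies in a torus of $\Phi$ that acts trivially on $F$.
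\end{corollary}

\begin{proof}
We may assume that $\Phi$ is minimal. By Lemma~\ref{lemm:bounded}, it remains to treat a conic bundle $\Phi\to C$ with at most seven degenerate fibers. The element $y'=y^{7!}$ fixes their images in $C$. If $y'^2$ acts trivially on $C$, apply Lemma~\ref{lemm:bounded} to the generic conic. Otherwise the two fixed points of $y'$ have different multipliers, so both are $G$-points, and Lemma~\ref{lemm:loop} applies.
\end{proof}

\begin{corollary}
\label{cor:lift}
Let $X\dto S$ be a ruling. Let $T$ be a torus of $S$ containing the image of a central element $y$. Suppose that $T$ acts regularly on a nonempty open subset of $S$ on which all bad curves are $T$-invariant. Then a bounded power of $y$ lies in a torus of $X$ that preserves the ruling and acts on $S$ through $T$.
\end{corollary}

\begin{proof}
If $y$ acts trivially on $S$, apply Lemma~\ref{lemm:bounded} to the generic conic. Otherwise we may assume that $T=\bG_m$, and write $\bC(S)=F(s)$ with $F=\bC(S)^T$. The closed points of $\bP^1_F\setminus\{0,\infty\}$ correspond to curves in the given open set that are not $T$-invariant. They are good, so Lemma~\ref{lemm:loop} applies.
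\end{proof}

\section{Canonical fibrations}
\label{sect:canonical}

Fix a central element $z\in G$ with $z^e\ne1$. A pencil or a ruling is {\em homogeneous} if it is preserved by a torus of $X$ containing $z^e$.

\subsection*{Rulings with two pencils}

\begin{proposition}
\label{prop:key}
Let $f_1\ne f_2$ be pencils of a ruling $X\dto S$, with $d(f_1),d(f_2)\le7$. Then $f_1$ is homogeneous.
\end{proposition}

\begin{proof}
We construct a bounded model of the base together with its bad curves. Choose $S$ smooth and projective, so that both pencils are morphisms on $S$ and the union $\Delta$ of the bad curves has simple normal crossings. Let $F_i$ be the fiber classes. Then $\Delta\cdot F_i=d(f_i)$, and
\[
(K_S+\tfrac14\Delta)\cdot F_i<0,\qquad F_1\cdot F_2>0.
\]
Choose $\lambda>0$ with $(K_S+\frac14\Delta+\lambda F_2)\cdot F_1=0$. Represent $\lambda F_2$ by a $G$-invariant combination $H$ of general fibers, with coefficients at most $\frac14$. Put $\Theta=\frac14\Delta+H$. All log discrepancies of $(S,\Theta)$ are at least $\frac34$.

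Run the equivariant $(K_S+\Theta)$-minimal model program over the base of $f_1$. We obtain $p:S\to S'$, and denote pushforwards by primes. The divisor $K_{S'}+\Theta'$ is relatively nef and has degree zero on $F_1$. It is therefore trivial on every component of a fiber, and
\[
K_{S'}+\Theta'\equiv bF_1,\qquad K_S+\Theta\equiv bF_1+E,\qquad E\ge0.
\]
Since $(K_S+\Theta)\cdot F_2<0$ and $F_2$ is nef, we have $b<0$. Hence
\[
M:=-(K_{S'}+\tfrac14\Delta')\equiv H'+|b|F_1
\]
is nef and big.

Let $q:\widetilde S\to S'$ be the minimal resolution, and write $-q^*M=K_{\widetilde S}+\Xi$. Discrepancies do not decrease in the minimal model program, so the coefficients of $\Xi$ lie in $[0,\frac14]$. Suppose that $C\subset\widetilde S$ is an irreducible curve with $\kappa=K_{\widetilde S}\cdot C\ge1$. By adjunction $C^2\ge-2-\kappa$, and therefore
\[
0\ge(K_{\widetilde S}+\Xi)\cdot C\ge\kappa-\tfrac14(2+\kappa)>0,
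\]
a contradiction. Thus $-K_{\widetilde S}=q^*M+\Xi$ is nef and big. Every bad curve on $\widetilde S$ is either a $q$-exceptional $(-2)$-curve or a component of the strict transform $\widetilde\Delta$ of $\Delta'$. Moreover,
\[
-K_{\widetilde S}\cdot\widetilde\Delta\le-4K_{\widetilde S}\cdot\Xi\le4K_{\widetilde S}^2\le36.
\]

Apply Lemma~\ref{lemm:bounded} to the images of $\widetilde S$ and $\widetilde\Delta$ under $|-3K_{\widetilde S}|$. We obtain a torus acting regularly on $\widetilde S$, containing a bounded power of $z$ and preserving $\widetilde\Delta$. It acts trivially on $\Pic(\widetilde S)$, so it also preserves each $(-2)$-curve and the pencil $|F_1|$. We conclude by Corollary~\ref{cor:lift}.
\end{proof}

\begin{corollary}
\label{cor:key}
Every pencil $f$ of a homogeneous ruling with $d(f)\le7$ is homogeneous.
\end{corollary}

\begin{proof}
Let $T\ni z^e$ be a one-dimensional torus preserving the ruling $X\dto S$. If it acts trivially on $S$, it preserves $f$. Otherwise its orbits on $S$ define a pencil $f'$. The bad points on the generic orbit closure form a finite $T$-invariant set, so $d(f')\le2$. If $f=f'$, then $T$ preserves $f$. If not, apply Proposition~\ref{prop:key}.
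\end{proof}

\subsection*{Sarkisov links}

\begin{lemma}
\label{lemm:link}
If the base of a link is a point, then a torus containing $z^e$ preserves both subfields $\bC(B_i)$.
\end{lemma}

\begin{proof}
The anticanonical model $\overline W$ of $W$ is a Fano threefold with canonical singularities. By Lemma~\ref{lemm:bounded}, $z^e$ lies in a torus $T$ of automorphisms of $\overline W$. Since $W$ is terminal, $W\to\overline W$ extracts exactly the crepant divisors. So $T$ acts on $W$ by isomorphisms in codimension one. The class group of $W$ is finitely generated and $T$ is divisible, so $T$ acts trivially on it. Hence $T$ preserves every complete linear system on $W$. As $W\dto Y_i$ is a birational contraction, the map $W\dto B_i$ is given by such a system.
\end{proof}

\begin{theorem}
\label{thm:canonical}
\
\begin{enumerate}
\item Let $f$ be a pencil of positive degree that is not homogeneous. Then it is the only pencil of positive degree, and it factors through the base of every $G$-Mori fiber space birational to $X$.
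\item Suppose that a ruling is not homogeneous and has no pencil with $d\le7$. Then every $G$-Mori fiber space birational to $X$ is a conic bundle defining this ruling.
\end{enumerate}
\end{theorem}

\begin{proof}
Say that a $G$-Mori fiber space $Y\to B$ {\em belongs to $f$} if either it is the pencil $f$, or it is a ruling of which $f$ is a pencil with $d(f)\le7$. Every pencil of positive degree has such a space: take a model whose generic fiber has $K^2\ge1$, and run the equivariant minimal model program over $\bP^1$.

For (1), let $Y\to B$ belong to $f$, and consider a link from it with base $R$.
\begin{itemize}
\item If $R$ is a surface, the link does not change the ruling.
\item If $R$ is a curve, both ends belong to the pencil $Y\to R$. This pencil equals $f$, trivially if $B$ is a curve, and by Proposition~\ref{prop:key} if $B$ is a surface.
\item If $R$ is a point, then $f$ is homogeneous by Lemma~\ref{lemm:link} and Corollary~\ref{cor:key}. So this case does not occur.
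\end{itemize}
Thus every $G$-Mori fiber space birational to $X$ belongs to $f$. If $f'$ is a pencil of positive degree, then some such space belongs to both $f$ and $f'$. By Proposition~\ref{prop:key}, $f'=f$.

For (2), start from a $G$-Mori fiber space defining the ruling. A link over a curve would give a pencil with $d\le7$, and a link over a point would make the ruling homogeneous. So all links are over surfaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trichotomy}]
Suppose that (T) fails. Then no pencil or ruling is homogeneous. By Lemma~\ref{lemm:bounded}, no $G$-Mori fiber space birational to $X$ has a point as its base. If there is a pencil of positive degree, Theorem~\ref{thm:canonical}(1) gives (P). Otherwise Theorem~\ref{thm:canonical}(2) gives (C).
\end{proof}

\begin{corollary}
\label{cor:toral}
Suppose that $z^e$ is toral. Then every pencil of positive degree is homogeneous, and every ruling is homogeneous or has a pencil with $d\le7$.
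\end{corollary}

\begin{proof}
Otherwise, by Theorem~\ref{thm:canonical}, the fibration is preserved by all $G$-birational automorphisms. In particular it is preserved by a torus containing $z^e$, a contradiction.
\end{proof}

\begin{remark}
Any finite group $G$ acting faithfully on $X$ has a normal abelian subgroup $A$ of bounded index \cite{PS}. For all but finitely many $G$, Theorem~\ref{thm:trichotomy} applies to $A$. So either $X$ is a cone for $A$, or it has a $G$-equivariant fibration preserved by all $G$-birational automorphisms.
\end{remark}

\section{Del Pezzo fibrations}
\label{sect:pencils}

We now determine which pencils are homogeneous. In this section $G$ is abelian, $f$ is a pencil of positive degree, and $z^e$ acts nontrivially on its base. Then $G$ multiplies a coordinate $t$ by the $n$-th roots of unity, for some $n$. Let $N$ be the kernel of this action, and put
\[
k=\bC(t^n),\qquad\Omega=\bigcup_m\bC(t^{1/m}),\qquad\Gamma=\Gal(\bar k/\Omega).
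\]

\subsection*{Constant surfaces}
Let $u^m=t$, with $m$ divisible by $|G|$. The group
\[
\widetilde G=G\times_{\mu_n}\mu_{nm}\simeq N\times\mu_{nm}
\]
acts on the base change to $\bC(u)$ of any $G$-surface over $\bC(t)$. The splitting comes from a fixed lift of a generator of $G/N$. By descent, $G$-surfaces over $\bC(t)$ are equivalent to $N$-surfaces over $k$. Corresponding surfaces agree over $\Omega$, and invariant sections correspond to $N$-fixed $k$-points. We use both descriptions. The group $\Pi=N\times\Gal(\bar k/k)$ acts on geometric points.

We call a surface {\em constant} if, over $\Omega$, it is isomorphic to the base change of a complex $N$-surface $\Sigma_0$. This is Condition (E2).

\begin{lemma}
\label{lemm:constant}
The pencil $f$ is homogeneous if and only if its generic fiber has a constant $G$-minimal model. For suitable $m$, such a model is the generic fiber of $(\Sigma_0\times\bG_m)/\mu_m$, where $\widetilde G$ acts diagonally on $\Sigma_0\times\bG_m$.
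\end{lemma}

\begin{proof}
Let $T=\bG_m$ contain $z^e$ and preserve $f$. It multiplies $t$ by a nontrivial character. Take a smooth projective $G\times T$-model over $\bP^1$, with fiber $\Sigma_0$ over $t=1$. The action map from $T\times\Sigma_0$ shows that the generic fiber is constant. Its $(-1)$-curves are defined over $\bC$, so its $G$-minimal models are constant as well.

Conversely, let $\Sigma$ be a constant $G$-minimal model. By the classification of links, $K_\Sigma^2\ge1$. The centralizer $Z$ of $N$ in $\Aut(\Sigma_0)$ is a linear algebraic group, and $\Sigma$ is given by a class in $\rH^1(k,Z)$. Since $k$ is a $C_1$-field, Steinberg's theorem gives $\rH^1(k,Z)=\rH^1(k,Z/Z^\circ)$; see \cite[III.2.4]{Se}. Our class is trivial over $\Omega$, so it is a homomorphism from $\Gal(\Omega/k)\simeq\widehat\bZ$ to $Z/Z^\circ$. Every component of $Z$ contains an element of finite order. So the homomorphism lifts to $\mu_{nm}\to Z(\bC)$ for some $m$, which gives the stated description.

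By Corollary~\ref{cor:surface}, a bounded power of a lift of $z$ to $\widetilde G$ lies in a torus $T_0$ of $\Sigma_0$. The torus $T_0\times\bG_m$ descends to $X$, preserves $f$ and contains $z^e$.
\end{proof}

\subsection*{Degree at least five}

\begin{proposition}
\label{prop:high}
Let $\Sigma$ be a $G$-minimal model of the generic fiber, with $K_\Sigma^2\ge5$. Then $f$ is homogeneous if and only if $\Sigma$ is constant or has a $G$-point.
\end{proposition}

\begin{proof}
Sufficiency follows from Lemmas~\ref{lemm:pointed} and~\ref{lemm:constant}. Suppose that $f$ is homogeneous and that there is no $G$-point. Let $\Sigma'$ be a constant minimal model. We first show that $\Gamma$ acts trivially on the geometric Picard group of $\Sigma$. This is clear for types $D_9$ and $C_8$.

{\em Type $D_5$ does not occur.} The group $\Pi$ acts transitively on the five conic bundles and centralizes $N\subset\mathfrak S_5$. So $N$ is trivial or has order $5$. In the first case $\Sigma$ has a $k$-point. In the second case $N$ has two fixed points, with different weights $(1,4)$ and $(2,3)$, so both are $k$-points.

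{\em Type $D_6$ does not occur.} In the absence of $G$-points, all links lead to $D_6$. Hence $\Sigma'$ has this type. The abelian group $\widetilde G$ acts transitively on the six lines of $\Sigma_0$, so one of its elements rotates the hexagon with order six. This element has exactly one fixed point, which is then fixed by $\widetilde G$. It gives a $G$-point of $\Sigma'$.

{\em Type $D_8$.} We claim that every $\Pi$-orbit has even cardinality. Let $N_0\subseteq N$ be the subgroup preserving both projections of $\bP^1\times\bP^1$. If $N_0$ were trivial, then $\Sigma^N$ would be $\Sigma$ or a conic, and would have a $k$-point. So let $1\ne h\in N_0$. It commutes with an element of $\Pi$ exchanging the factors. It therefore has four fixed points, with multipliers $(\alpha^{\pm1},\alpha^{\pm1})$, and $\Pi$ permutes them through a $2$-group. If $\alpha\ne-1$, the point with multipliers $(\alpha,\alpha)$ is a $G$-point. Thus $N$ is a $2$-group. An orbit of odd cardinality would be fixed pointwise by the central subgroup $N$. It would lie among the four points, and hence be a $G$-point. This proves the claim.

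So only links with centers of even degree occur. They preserve the two-element $\Pi$-set of fiber classes $\ell_1,\ell_2$ of the quadric. This is clear for the Geiser involution. For a center of degree $4$, the new classes are $-K-\ell_1$ and $-K-\ell_2$. On a surface of type $C_6$, a section selects a component in each of the two degenerate fibers. The classes $\ell_i$ correspond to the two selections made by sections of even self-intersection, and elementary transformations of even degree preserve this parity. Since $\Gamma$ acts trivially on this set for $\Sigma'$, it does so for $\Sigma$.

It follows that $\Sigma_\Omega$ is $\bP^2$ or $\bF_r$. Each element of $N$ fixes an $\Omega$-point of $\Sigma'$, and hence of $\Sigma$. Now consider any finite subgroup of $\PGL_j(\Omega)$ each of whose elements fixes an $\Omega$-point. Each element has a lift with eigenvalue $1$, and this lift has finite order. So the subgroup is the image of a finite subgroup of $\SL_j(\Omega)$, and is conjugate into $\PGL_j(\bC)$.

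This shows that $\Sigma$ is constant if $\Sigma_\Omega=\bP^2$. If $\Sigma_\Omega=\bF_r$ with $r>0$, apply the observation to the base. The surface is $\bP(\cO\oplus L)$ for an $N$-line bundle $L$ on $\bP^1$, and every such bundle is constant. If $\Sigma_\Omega=\bF_0$, apply it to the action of $N_0$ on the factors. When $N\ne N_0$, identify the second factor with the first by an element $g\in N\setminus N_0$. Then $N_0$ acts diagonally and $g$ acts by $(x_1,x_2)\mapsto(x_2,g^2x_1)$, so the action is constant.
\end{proof}

\subsection*{Degree at most four}

\begin{proposition}
\label{prop:low}
Let $f$ be homogeneous, and let $\Sigma$ be a $G$-Mori model of its generic fiber with $1\le K_\Sigma^2\le4$.
\begin{enumerate}
\item If $\Sigma$ has invariant Picard rank one, it is constant.
\item If $\Sigma\to C$ is a conic bundle, the cross-ratios of its degenerate fibers lie in $\bC$, and the corresponding ruling is homogeneous.
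\end{enumerate}
\end{proposition}

\begin{proof}
Call a del Pezzo surface of invariant rank one {\em tame} if it is constant. Call a conic bundle tame if it satisfies the following three conditions.
\begin{itemize}
\item[(a)] $\Gamma$ acts trivially on the geometric Picard group.
\item[(b)] There is a coordinate $x$ on $C_\Omega$ in which the degenerate fibers lie over points of $\bP^1(\bC)$.
\item[(c)] On the resulting surface $\bP^1_x\times\bG_m$, the curves $u=u_0$ are good for the action of $N$.
\end{itemize}

A tame conic bundle satisfies (2). Indeed, $\widetilde G$ permutes the marked points of $\bP^1_x$, of which there are between four and seven. So it acts on $x$ through $\PGL_2(\bC)$, and $7!$-th powers act trivially. The torus rescaling $u$ therefore acts on $(\bP^1_x\times\bG_m)/\mu_m$, commutes with $G$ and contains $z^{7!}$. By (b) and (c), all bad curves on this surface are orbits. Now apply Corollary~\ref{cor:lift}.

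By Lemma~\ref{lemm:constant} there is a tame model, so it suffices to show that links preserve tameness. Elementary transformations change neither the generic conic nor the degenerate fibers. The two ends of a Geiser or Bertini link are isomorphic. The same holds for the exchange of two conic bundles in degree $2$ or $1$, since it is realized by the Geiser or Bertini involution.

The remaining links involve a quartic del Pezzo surface $W\subset\bP^4$. We use the following classical facts, see \cite[Section 4]{Pr1}. Geometrically, $W$ is determined by the five singular members $\lambda_1,\dots,\lambda_5$ of its pencil of quadrics. Its automorphism group acts faithfully on the Picard group. The kernel of the action on the pencil is the group $(\bZ/2)^4$ of sign changes of the diagonalizing coordinates $x_1,\dots,x_5$. Suppose that $\Gamma$ acts trivially on the Picard group and that the cross-ratios of the $\lambda_i$ lie in $\bC$. Then $W_\Omega$ is the blowup of five complex points of $\bP^2$, so $W$ is constant.

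{\em Two conic bundles on $W$.} They come from the two families of planes in one singular quadric, say $\lambda_5$. The four degenerate fibers of either bundle are projectively equivalent to $\lambda_1,\dots,\lambda_4$, since both quadruples have the $j$-invariant of the curve $W\cap\{x_5=0\}$. Suppose that the first bundle is tame. Then we may assume that $\lambda_1,\dots,\lambda_4\in\bP^1(\bC)$.

If $N$ acts nontrivially on the pencil of quadrics, it does so by complex M\"obius transformations fixing $\lambda_5$. Then $\lambda_5$ is complex, $W$ is constant, and both bundles are tame. Otherwise $N\subseteq(\bZ/2)^4$. By (a), the sign change of $x_1$ is defined over $\Omega$. It commutes with $N$ and exchanges the two bundles, so the second one is tame.

{\em The blowup of a $G$-point $p\in W$.} The base of the resulting conic bundle is the pencil of quadrics. The fiber over a quadric is the conic of lines through $p$ on it, and the degenerate fibers lie over the $\lambda_i$. If the conic bundle is tame, then $W$ is constant by the criterion above. Conversely, let $W$ be constant. Then (a) and (b) hold. Over the valuation ring of a curve $u=u_0$, the generic quadric has a smooth $N$-model, and $p$ extends to an invariant section. The lines through this section form a smooth conic, which gives (c).
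\end{proof}

\section{Conic bundles and the linearization criterion}
\label{sect:conic}

\subsection*{Existence of a pencil}

\begin{proposition}
\label{prop:shokurov}
Let $X\dto S$ be a ruling, where $S$ is smooth and projective and the union $\Delta$ of the bad curves has simple normal crossings. Let $z$ be central, with $z^e$ acting nontrivially on $S$. The ruling has a pencil with $d\le3$ if and only if $2K_S+\Delta$ is not pseudo-effective.
\end{proposition}

\begin{proof}
The pair $(S,\frac12\Delta)$ is canonical. So if $2K_S+\Delta$ is pseudo-effective, the analogous divisor on every blowup of $S$ is pseudo-effective. Intersecting with the fiber of a pencil $f$ gives $d(f)\ge4$.

Otherwise, run the equivariant $(K_S+\frac12\Delta)$-minimal model program. If it ends with a fibration over a curve, this is a pencil with $d\le3$. If not, it ends with a log del Pezzo pair $(S',\frac12\Delta')$ of invariant Picard rank one, with log discrepancies at least $\frac12$. Such pairs are bounded \cite{Al}. By Lemma~\ref{lemm:bounded}, $z^e$ lies in a one-dimensional torus of automorphisms of the pair. Its orbits form a pencil with $d\le2$.
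\end{proof}

\subsection*{Proof of Theorem~\ref{thm:criterion}}
Choose $z\in G$ with $z^{e^3}\ne1$. If a pencil fails (E1), then $z^e$ acts nontrivially on its base, and Section~\ref{sect:pencils} applies.

{\em Sufficiency.} By Corollary~\ref{cor:abelian}, it is enough to show that $X$ is a cone. In Case (0) this follows from Lemma~\ref{lemm:bounded}. Under the first alternative of Case (2), apply the same lemma to the generic conic. In the remaining cases there is an elementary pencil. Under (E1) we apply Corollary~\ref{cor:surface} to an element $y\in N$ with $y^e\ne1$. Otherwise we apply Lemma~\ref{lemm:constant} or Proposition~\ref{prop:high}.

{\em Necessity.} A linear action satisfies \eqref{eqn:star}, and $z^e$ is toral for it. By Corollary~\ref{cor:toral}, every pencil of positive degree is homogeneous. By Propositions~\ref{prop:high} and~\ref{prop:low}, every $G$-Mori fiber space over a curve is elementary, and so is every pencil with $d\le3$ of a ruling. This settles Case (1).

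Let $B$ be a surface, and suppose that the kernel of the action on $B$ has exponent dividing $e$. Then $z^{e^2}$ acts nontrivially on $B$. We must find a pencil with $d\le3$. Suppose that there is none.

We claim that the ruling is homogeneous. By Corollary~\ref{cor:toral}, we may assume that it has a pencil $f$ with $4\le d(f)\le7$. If $z^e$ acted trivially on the base of $f$, then $z^{7!\,e}$ would fix at least four points of the generic fiber of $B\dto\bP^1$. It would then act trivially on $B$, which is impossible because $7!$ divides $e$. So Proposition~\ref{prop:low} applies and proves the claim.

A one-dimensional torus that contains $z^e$ and preserves the ruling acts nontrivially on $B$. As in Corollary~\ref{cor:key}, its orbits form a pencil with $d\le2$, a contradiction. \qed

\begin{remark}
To derive Conditions (0)--(2) we used only that $z^e$ is toral. So if they fail, $X$ is in Case (P) or (C) of Theorem~\ref{thm:trichotomy}. If they hold, $X$ is a cone. In particular, the action is projectively linearizable if and only if one of (0)--(2) holds and the resulting cone is as in Proposition~\ref{prop:conelin}.
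\end{remark}

\subsection*{Examples of actions}

\begin{example}
Let $n$ be even, not dividing $e$, and let $s_1,\dots,s_4$ be distinct polynomials with nonconstant cross-ratio. Consider the rational threefold
\[
X:\quad vw=\prod_{i=1}^4\bigl(x-s_i(t^n)\bigr),
\]
with the action of $G=\bZ/n$ generated by
\[
z:(v,w,x,t)\mapsto(w,v,x,\zeta_nt).
\]
Projection to the $(x,t)$-plane is a ruling. The four curves $x=s_i(t^n)$ are bad, since $z$ exchanges the components of the conics above them. The pencil $t$ therefore has $d=4$. By Proposition~\ref{prop:low} it is not homogeneous. Hence the action is not projectively linearizable, and every birational automorphism commuting with $z$ preserves this pencil.

On the other hand, an equivariant toroidal compactification of $X$ is stratified by torus bundles over points, rational curves, and the complement of rational curves in a rational surface. Its intermediate Jacobian is zero. So the torsor obstruction of \cite{CTT} vanishes.
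\end{example}

\begin{example}
Condition (E2) is needed even in degree at least five. Let $G\subset\GL_3$ be generated by the sign changes and by the scalars $\mu_{2n}$, with $n\nmid e^3$. The pencil $t=x_1^2+x_2^2+x_3^2$ on $\bA^3$ has a quadric as its generic fiber, and $N=\{\pm1\}^3$ fixes no point on it. Thus this linear action has a pencil of quadrics with no invariant section. By contrast, for cyclic groups acting on smooth quadric surface bundles of relative Picard rank one with at least six singular fibers, linearizability forces an invariant section \cite[Section 6]{CTT}.
\end{example}

\end{document}
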